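# Optimal stopping of single-atom imaging and a predicted 100 000 repetitions in strontium tweezers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact trade-off between loss and error when photon counting is used to certify that an atom is still trapped, allowing for background light and for loss during the image. A one-variable stopping rule is optimal among all adaptive protocols. It passes below the error floors of fixed exposures, count thresholds and sequential probability ratio tests, by a factor that is unbounded in the low-loss limit. We evaluate it with the measured imaging lifetime of strontium in clock-magic tweezers, assuming a detection efficiency of 2.4% and a signal-to-background ratio of 100. A single image then has survival above 0.999957 and reports the final occupancy with fidelity above 0.9999996. In repeated imaging the survival exceeds 0.9999908, giving more than $10^5$ images per atom, ten times the best reported value. These results are proved within a Poisson model. We report no experiment or simulation.

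---

The number of times a trapped atom can be observed limits array assembly, tweezer clocks and error correction. In these applications, the relevant question is whether the atom is present *after* the image. An atom that fluoresces and then escapes is an undetected defect, however well the count histograms are separated.

Covey *et al.* imaged $^{88}$Sr with survival 0.99932(8) and fidelity 0.99991(1), and retained about half of the atoms after 2000 images [1]. To our knowledge, the best steady-state survival is now 0.9998952(1), obtained with cesium at an infidelity of $6.3\times10^{-5}$ [2]. Adaptive readout, which stops the probe once the record is conclusive [3–5], has recently reached arrays. Time-dependent count thresholds gave a state-discrimination infidelity of $4.1\times10^{-5}$ at a loss of $2.1\times10^{-4}$ [6], and stopping at the second photon in a cavity gave a loss near $10^{-4}$ [7].

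For an unchanging emitter, the sequential probability ratio test (SPRT) is optimal [8]. Adaptive readout of an initial state is analyzed further in Refs. [9,10]. Closest to our problem is the heralding of a bright charge state in diamond by a count threshold [11]. Reference [6] suggests Bayesian identification of loss events but does not develop it.

Here, we solve the certification problem over all adaptive protocols. Our statistic is Shiryaev's posterior odds [12]. In change detection it is used to stop soon after a change [12,13], whereas we must stop before one. We prove that a lower threshold on the odds is optimal, find the asymptotic price of further error suppression, and derive explicit performance bounds for strontium.

*Theoretical techniques -* An empty trap gives Poisson clicks at rate $b>0$. An occupied trap gives rate $r=s+b$ until the atom is lost, at an exponentially distributed time $\theta$ with rate $\lambda$. We measure time in units of $1/(s+\lambda)$ and define

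$$\kappa=\frac{\lambda}{s+\lambda},\qquad \rho=\frac{r}{s+\lambda},\qquad q=\frac br,\qquad J=\ln\frac1q ,$$

so that $\rho(1-q)+\kappa=1$.

A protocol watches the count $N_t$, stops at a time $\tau$, and either accepts ("atom") or rejects ("empty"). It may use the whole past record and private randomness. Let $\alpha$ be the probability of accepting an initially empty trap. For an initially occupied trap, define the probabilities

- $\ell$ that the atom is lost by time $\tau$,
- $u$ that it is lost but accepted,
- $\beta$ that it survives but is rejected,
- $Y=1-\ell-\beta$ that it survives and is accepted.

With prior odds $w$ for an empty trap, put $R=w\alpha+u$. The verdict misstates the final occupancy with probability $\varepsilon=(R+\beta)/(1+w)$.

We track one variable, starting from $x_0=w/\kappa$:

$$\dot x=1+x\ \ \text{between clicks},\qquad x\to qx\ \ \text{at a click}. \tag{1}$$

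The **odds rule** accepts as soon as $x\le c$. It rejects if $\kappa x$ first reaches a large value $\Phi$.

To interpret $x$, write the solution of Eq. (1) as

$$\kappa x_t=we^tq^{N_t}+\kappa\int_0^t e^{t-\theta}q^{N_t-N_\theta}\,d\theta. \tag{2}$$

A stretch of record of length $t$ with $N$ clicks has dark-to-bright likelihood ratio $e^{(1-\kappa)t}q^N$. The two terms of Eq. (2), multiplied by $e^{-\kappa t}$, are therefore the weights of "initially empty" and "lost since". The weight of "still present" is $e^{-\kappa t}$. Thus every protocol obeys

$$Y=\langle e^{-\kappa\tau}1_A\rangle,\qquad R=\kappa\langle e^{-\kappa\tau}x_\tau1_A\rangle, \tag{3}$$

where $A$ denotes acceptance and $\langle\cdot\rangle$ averages over a record of constant rate $\rho$. Loss and clicks both occur at constant rates while the atom is present, so

$$\ell=(\lambda/r)\,\mathbb E\,N_{\min(\tau,\theta)} .\tag{4}$$

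For the odds rule, Eq. (3) and its counterpart for rejection give

$$R\le\kappa c,\qquad \beta\le(w+\ell)/\Phi. \tag{5}$$

Rejection cannot increase $\ell$ or $R$, so we omit it when bounding them. Finally, the value of $x$ just after click $k$ is

$$y_k=q\left[(1+y_{k-1})e^{T_k}-1\right],\qquad y_0=x_0, \tag{6}$$

where the gaps $T_k$ are independent and exponential with rate $\rho$.

*Imaging results -* We take $1/\lambda=126$ s, measured under continuous imaging at a scattering rate of 41 kHz [1]. We assume $s=1000\ \mathrm{s^{-1}}$ and $b=10\ \mathrm{s^{-1}}$. For comparison, the bright-to-dark ratio in Ref. [6] is 150. These values give $q=1/101$, $\rho\approx1.01$, $\kappa=7.94\times10^{-6}$ and $\lambda/r=7.86\times10^{-6}$. Single images use $w=1$ and $\Phi=10^{11}$.

| Protocol | Loss per image | Error per image |
|---|---|---|
| Sr, measured [1] | $6.8\times10^{-4}$ | $9\times10^{-5}$ |
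| Cs, measured [2] | $1.05\times10^{-4}$ | $6.3\times10^{-5}$ |
| Model: any fixed exposure | if $\le10^{-2}$ | $\ge4.3\times10^{-5}$ |
| Model: any count threshold | if $\le10^{-4}$ | $\ge3.0\times10^{-7}$ |
| Model: any SPRT | if $\le10^{-2}$ | $\ge1.3\times10^{-8}$ |
| Odds rule, $c=0.1$ | $\le4.3\times10^{-5}$ | $\le4.0\times10^{-7}$ |
| Odds rule, $c=q/4$ | $\le9.9\times10^{-5}$ | $\le1.0\times10^{-8}$ |
| Odds rule, $c=q/20$ | $\le3.8\times10^{-4}$ | $\le2.0\times10^{-9}$ |
| Odds rule, repeated | $\le9.2\times10^{-6}$ | $\le3.4\times10^{-7}$ |

The model errors refer to the final occupancy, whereas the measured errors do not count atoms that escape after being detected. Judged on the initial occupancy, the $c=0.1$ rule has error at most $(\alpha+\ell+\beta)/2\le2.2\times10^{-5}$, also below the measured values.

We first bound the mean number $n(x_0)$ of clicks needed for acceptance from $x_0\ge c$. Put $h=c/q$. Since $\rho\ge1$, Eq. (6) gives

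$$P(y_k>z\mid y_{k-1}=y)\le\frac{1+y}{1+z/q}. \tag{7}$$

The next click therefore ends the image with probability at least $(h-y)_+/(1+h)$. Summing over the clicks of an image gives $\langle\sum_k(h-y_{k-1})_+\rangle\le1+h$. Equation (6) and convexity give, respectively,

$$\ln(y_k+q)=\ln y_{k-1}+\ln(1+1/y_{k-1})-J+T_k,$$

$$\ln(1+1/y)\le\ln(1+1/h)+\frac{(h-y)_+}{h-c}\ln(1+1/c)\qquad(y\ge c).$$

Sum the first relation, using $y_k+q\ge y_k$ at intermediate clicks and $y_k+q\ge q$ at the last. Apply Wald's identity with $\langle T_k\rangle\le1$, truncating the sum and then removing the truncation. This yields

$$n(x_0)\le\frac{\ln x_0+J+\frac{1+h}{h-c}\ln(1+1/c)}{J-1-\ln(1+1/h)}\le\frac{\ln x_0+7.28}{3.52}\qquad(c=0.1). \tag{8}$$

For $x_0=1/\kappa$ we obtain $n\le5.41$. Equations (4) and (5) then give the $c=0.1$ row.

For repeated imaging, we start each image at $x=0.1$, the level certified by its predecessor. We accept at the first click with $x\le0.1$, take $\Phi=10^3$, and end the sequence at the first rejection. Conditioning on the first click and integrating Eq. (8) by parts against Eq. (7) gives

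$$n\le1+\frac{1.1}{11.1}\,\frac{\ln0.1+7.28}{3.52}+\frac{1.1}{3.52}\int_{0.1}^\infty\frac{dz}{z(1+101z)}<1.17. \tag{9}$$

Hence $\ell\le9.2\times10^{-6}$ and $\beta\le10^{-8}$. The mean number of successful images is $Y/(1-Y)\ge1.08\times10^5$, compared with about 3300 in Ref. [1] and 9500 in Ref. [2].

Each image also tests the trap afresh. Suppose the atom disappears at any moment, for any reason. The dynamics (1) are monotone in $x$, so the worst case is $x=0.1$ at that moment. Without clicks, $x$ reaches $h=10.1$ after a time $\ln(11.1/1.1)<2.32$. A background click occurs in this time with probability below 0.024.

From then on we use that $1/x$ is a supermartingale for an empty trap, since its drift is $-(\kappa+1/x)/x$. The chance of ever falling from $h$ to $c$ is thus at most $c/h<0.01$. The current image therefore reports the disappearance with probability at least 0.966.

A false rejection ends the sequence with probability $\beta/(1-Y)<0.0012$. This follows from Eq. (5) with $w=0.1\kappa$ and from $1-Y\ge\kappa/(\rho+\kappa)$, which holds because acceptance requires a click. The *entire* sequence is therefore correct with probability above 0.96. Its mean number of wrong verdicts is at most $0.034/0.966+0.0012$, which gives the last row.

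For the lower thresholds $c=qh$ with $h=1/4$ or $1/20$, divide the record into rounds, each ending at a click with $x\le0.1$. Let $z_0$ be the first such value and $z_1,z_2,\dots$ the later ones. Let $K\ge1$ be the first round whose first click gives $x\le qh$. With $\bar h=\min(h,0.1)$, Eq. (7) implies

$$\Big\langle\sum_{k=1}^K(h-z_{k-1})_+\Big\rangle\le1+h,\qquad \big\langle(h-z_k)_+\,\big|\,z_{k-1}\big\rangle\ge g\equiv h-1.1q\ln\Big(1+\frac{\bar h}{q}\Big).$$

The second bound uses that $z_k$ exceeds neither 0.1 nor the value after the round's first click. Shifting the index in the sum adds at most $\bar h$, so $\langle K\rangle\le(1+h+\bar h)/g$. Then $n\le5.41+1.17\langle K\rangle$, which is at most 12.5 and 47.8 in the two cases. This gives the remaining odds-rule rows.

*Optimality results -* The following statements do not depend on the strontium parameters. Let $U(x)$ be the probability that $x_\theta\le c$ when Eq. (1) starts at $x$, clicks arrive at rate $\rho$, and $\theta$ is an independent exponential time of rate $\kappa$. Put $F=U(0)$, which lies in $(0,1)$.

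**Theorem 1.** *For every $c>0$, every protocol satisfies*

$$FY-(1-F)R\le U(x_0), \tag{10}$$

*with equality for the odds rule with threshold $c$ and $\Phi=\infty$. No protocol with at least the same $Y$ has a smaller $R$.*

*Proof.* Conditioning on the first click or on $\theta$, whichever comes first, gives, with $\nu=\rho+\kappa$,

$$U(x)=(1+x)^\nu\int_x^\infty\frac{\kappa1_{y\le c}+\rho U(qy)}{(1+y)^{\nu+1}}\,dy .$$

Thus $U$ is continuous, and continuously differentiable away from $c$. Define $G(x)=F-(1-F)\kappa x$ and $f=U-G$. Differentiating and using $\rho(1-q)+\kappa=1$, we find

$$(1+x)f'(x)=\kappa f(x)+\rho[f(x)-f(qx)]+\kappa1_{x>c},\qquad f(0)=0. \tag{11}$$

On $[0,c]$, the function $M(x)=\max_{[0,x]}|f|$ obeys $M(x)\le(\kappa+2\rho)\int_0^xM$. Grönwall's inequality gives $f=0$ there.

Just above $c$, Eq. (11) gives $f'>0$. At a first zero of $f'$ beyond $c$, we would have $f(x)\ge f(qx)\ge0$. The right side of Eq. (11) would then be at least $\kappa$, a contradiction. Hence $G\le U$ everywhere, with equality on $[0,c]$.

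Equation (3), the strong Markov property and the memorylessness of $\theta$ now give

$$FY-(1-F)R=\langle e^{-\kappa\tau}G(x_\tau)1_A\rangle\le\langle e^{-\kappa\tau}U(x_\tau)1_A\rangle=P(A,\ \tau\le\theta,\ x_\theta\le c)\le U(x_0).$$

For the odds rule, the first inequality is an equality because $x_\tau\le c$. The second is an equality because $x_\theta\le c$ implies acceptance by time $\theta$. ∎

Representing a stopping value through an independent exponential time is an idea from the theory of random walks and Lévy processes [14].

When $F\le1/2$, Eq. (10) also gives $F\ell+(1-F)(R+\beta)\ge F-U(x_0)$, so the rule is optimal for the pair $(\ell,\varepsilon)$ as well. This covers all thresholds above. Indeed, the time from the last click (or the start) to $\theta$ is exponential with rate $\nu$, so $F\le1-(1+c)^{-\nu}$.

We next find the price of pushing the error far below $\kappa$, the loss per detected signal photon.

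**Theorem 2.** *Let $w=1$. There are constants $C,L_0,\kappa_0$, depending only on $q$, such that for $L\ge L_0$ and $\kappa\le\kappa_0$:*

*(a) Every protocol with $Y\ge1/2$ and $R\le\kappa e^{-L}$ has $\ell\ge\kappa e^{L^2/2J}$.*

*(b) The odds rule with $c=e^{-L}$ has $R\le\kappa e^{-L}$ and*

$$\ell\le\kappa\left[C\ln(1/\kappa)+e^{L^2/2J+CL\ln L}\right].$$

*Proof.* (a) Put $z=4e^{-L}$ and $m=\lfloor\ln(1/z)/J\rfloor$. By Eq. (3) and Markov's inequality, a surviving atom is accepted with $x_\tau\le z$ with probability at least $1/4$. After $k$ clicks, Eq. (6) gives

$$x\ge q^kx_0+\sum_{j=1}^kq^jT_{k+1-j}.$$

Since $x_0\ge1$, such an acceptance needs $k\ge m$, and its last $m$ gaps must satisfy $\sum_{j=1}^m q^jT_{k+1-j}\le z$.

This simplex has volume $z^m/(m!\,q^{m(m+1)/2})$, and the gaps have joint density at most $\rho^m$. The run of gaps must begin at time zero or at a click before $\min(\tau,\theta)$. By Eq. (4), the mean number of such starting points is at most $1+\rho\ell/\kappa$. A union bound gives

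$$\frac14\le\Big(1+\frac{\rho\ell}\kappa\Big)\frac{(\rho z)^m}{m!\,q^{m(m+1)/2}} .$$

Hence $\ln(1+\rho\ell/\kappa)\ge L^2/2J+\ln m!-O(L)$, which proves (a) for large $L$.

(b) Since $J/(1-q)>1$, there is $d>0$ with $\rho J-1\ge d$ for small $\kappa$. Above $B=2/d$, the drift of $\ln x$ is $1+1/x-\rho J\le-d/2$. The mean time to reach $[0,B]$ from $x>B$ is therefore at most $(2/d)[\ln(x/B)+J]$.

From $x\le B$, run a trial of unit duration, and put $m=\lceil(L+1+\ln(B+1))/J\rceil$. Call the trial successful if its $i$th gap is at most $q^{i-1}/m$ for $i=1,\dots,m$. Equation (2) then gives $x\le eq^m(B+1)\le c$ after the $m$th click. The success probability is at least

$$p=e^{-\rho}(\rho/m)^mq^{m(m-1)/2}=e^{-L^2/2J-O(L\ln L)} .$$

After a failure, $x\le e(B+1)$, so the mean time to return to $[0,B]$ is bounded. Thus $\langle\tau\rangle=O(\ln(1/\kappa)+1/p)$. The claim follows from $\ell\le\kappa\langle\tau\rangle$ and Eq. (5). ∎

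Similar squared-logarithm exponents occur for exponential functionals of Poisson processes [15].

*Comparison with existing rules -* We now prove the three floors in the table. For a fixed exposure, the best possible use of the time-resolved record has $2\varepsilon=(1-\ell)\langle\min(1,\kappa x_\tau)\rangle$. If the last click has age $t$, then $x_\tau\ge e^t-1$. If there was no click, then $\kappa x_\tau\ge1$. Therefore

$$2\varepsilon\ge(1-\ell)\,\kappa\int_0^{\ln(1+1/\kappa)}e^{-(\rho-1)t}\,dt .$$

For our parameters the integral is 11.08.

A count threshold accepts at a prescribed click. An SPRT accepts when $JN_t-(1-\kappa)t$ reaches a prescribed level. Call a click, or the start, *armed* if an immediate further click would cause acceptance. Let $\mu$ bound the mean number of armed instants. For a count threshold, $\mu=1$.

An SPRT can be armed again $j$ clicks after its first arming only if those clicks take longer than $(j-1)J$. The Chernoff bound limits this probability to $\chi^{j-1}$, with $\chi=\rho Je^{1-\rho J}$. We may thus take $\mu=1+1/(1-\chi)$, which is below 2.15 here.

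In either case, the last gap $T$ of accepted, surviving atoms has total weight $Y$ and density at most $\mu\rho e^{-\rho T}$. Since $x_\tau\ge q(e^T-1)$, Eq. (3) is bounded below by placing this weight on the shortest gaps:

$$R\ge\kappa q\mu\int_0^{T_*}\rho e^{-\rho T}(e^T-1)\,dT\qquad\text{whenever }\ \mu(1-e^{-\rho T_*})\le Y. \tag{12}$$

Taking $(\mu,T_*)=(1,9)$ gives $R\ge7.69\kappa q$, and $(2.15,0.61)$ gives $R\ge0.331\kappa q$. The condition on $Y$ holds at the tabulated losses unless $\beta>10^{-5}$, in which case the floors hold trivially.

All three floors are at least a $q$-dependent constant times $\kappa$. By Theorem 2(b), letting $L$ grow slowly as $\kappa\to0$ gives $\varepsilon/\kappa\to0$ at a loss of only $O(\kappa\ln(1/\kappa))$. The advantage of the odds rule is therefore unbounded.

*Limits on repetition -* Finally, we bound how many images any protocol could take with the same sensitivity to removal, $\alpha\le0.034$. A record without clicks is at least as likely for an empty trap as for a surviving atom. Acceptance without a click thus contributes at most $\alpha$ to $Y$, and Eq. (4) gives

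$$\ell\ge(\lambda/r)(Y-\alpha).$$

This limits the mean number of successful images to $1.32\times10^5$. The odds rule attains more than 80% of that ceiling.

The numerical predictions remain to be tested. They require time-resolved counting in place of the camera of Ref. [1], and the model omits afterpulsing and the brief dark periods of strontium. The assumed efficiency is not critical: at the same $q$, Eq. (9) improves on the loss of Ref. [2] for any $r>90\ \mathrm{s^{-1}}$, an efficiency of 0.22%.

Our figures also refer to the instant of the verdict, which differs from site to site. Each further microsecond of illumination adds $8\times10^{-9}$ of unheralded loss. Each millisecond of waiting adds $2.3\times10^{-6}$ at the 434 s lifetime of Ref. [1]. The measured losses in the table include holds of 29 ms and 10 ms, whereas our repeated sequence runs continuously. Subtracting the hold changes the cesium value by about 7%.

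In conclusion, we have found the optimal way to certify by photon counting that an atom has survived its own image, together with the asymptotic loss required for a given error. At the measured strontium lifetime and the assumed count rates, the rule predicts more than $10^5$ images per atom. The same theorems apply to heralding any bright state that decays irreversibly, at a constant rate, into a dark one.
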